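# A short proof of Cappelletti's theorem on lattice-ordered groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti proved that lattice-ordered groups form a fibre-wise algebraically cartesian closed, arithmetical and strongly protomodular category that is not action accessible, and that the abelian ones form an algebraically coherent category. We give a short proof from the elementary rules of lattice-ordered groups. Its main tool is a test for the product of two ℓ-subgroups to be an ℓ-subgroup. The coherence argument applies unchanged to every proper variety of lattice-ordered groups. We also show that coherence fails for the variety of all lattice-ordered groups, which answers a question of Bourn, Cigoli, Gray and Van der Linden.

## 1. Introduction

Write ℓGrp for the variety of lattice-ordered groups (ℓ-groups) and ℓAb for its subvariety of abelian ones. The main results of [5] are the following. The categorical notions are recalled where they are used.

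**Theorem A** (Cappelletti).

1. *ℓAb is algebraically coherent.*
2. *ℓGrp is fibre-wise algebraically cartesian closed, and subobjects have centralizers in each of its categories of points.*
3. *Neither ℓGrp nor ℓAb is action accessible.*
4. *ℓGrp is arithmetical and strongly protomodular, and the Higgins commutator of two ideals is their intersection.*

### Previous proofs

The substantial parts are (1) and (2), and the only earlier proofs of them that I know are those in [5]. Both use explicit formulas for semidirect products.

- The proof of (1) passes to internal actions through a criterion from [6]. It then expands elements in a normal form $\bigvee_i\bigwedge_j k_{ij}h_{ij}$ and computes the action on this form, using commutativity.
- The proof of (2) checks by a long calculation that a candidate cooperator preserves products and joins. It then obtains the right adjoints from a theorem of Bourn and Gray [4].

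Part (4) already had short proofs. Congruence distributivity goes back to Birkhoff [1], and the other two assertions are now also instances of general results in [7]. For the related variety of Heyting semilattices, coherence fails [7], but it holds in the equationally linear subvariety [8].

### What is new

We use no semidirect-product formulas, internal actions or normal forms, and no result of [5].

- For (1), a simple test (Lemma 1) reduces the problem to meets of positive elements. These are handled by the distributive law
$$x\wedge b=x\wedge\big((k\wedge b)\vee(h\wedge b)\big)\qquad\text{whenever }x\le k\vee h.$$
- For (2), the cooperator is visibly a homomorphism modulo each of two disjoint ideals, so no operation has to be checked. We write down the right adjoint directly and do not need the theorem of [4].
- For (3), we keep Cappelletti's example, but replace the image factorization and case analysis by one inequality.

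The resulting proof of (1) does not need commutativity, and it leads to a sharp statement.

**Theorem B.** *A variety of ℓ-groups is algebraically coherent if and only if it is not the whole of ℓGrp.*

Thus ℓGrp is a semi-abelian variety that is fibre-wise algebraically cartesian closed but not algebraically coherent. Such an example is requested in [3, Open Problem 7.4], and I know of no earlier one.

Sections 2–5 prove Theorem A. Section 6 is needed only for Theorem B.

## 2. Conventions and two lemmas

We write $e$ for the identity, $A_+=\{x\in A:x\ge e\}$ and $|x|=x\vee x^{-1}$. An *ℓ-subgroup* is a subgroup that is also a sublattice. "Morphism" and "generate" refer to the full ℓ-group structure.

We use these textbook facts [1]. The lattice of an ℓ-group is distributive, multiplication distributes over $\wedge$ and $\vee$, inversion interchanges $\wedge$ and $\vee$, and
$$x=(x\vee e)(x\wedge e),\qquad x\wedge x^{-1}\le e\le |x|. \tag{2.1}$$
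The kernels of morphisms are the *ideals*, that is, the convex normal ℓ-subgroups. Every variety of ℓ-groups is a variety of Ω-groups, hence semi-abelian.

A *point* over $B$ is a split epimorphism $p\colon A\to B$ with a chosen section, which we regard as an inclusion $B\le A$. If $X$ is its kernel, then $A=XB$. Points over $B$ form a category $\mathrm{Pt}_B$, whose morphisms fix $B$ and commute with the projections. The subobjects of $A$ in $\mathrm{Pt}_B$, called *subpoints*, are the ℓ-subgroups containing $B$. A morphism $f\colon B'\to B$ gives the change-of-base functor $f^*A=B'\times_BA$.

**Lemma 1** (meet test). *Let $L$ and $B$ be ℓ-subgroups of an ℓ-group, with $B$ normalizing $L$. Suppose that*
$$x\wedge b\in L\qquad\text{for all }x\in L_+,\ b\in B_+,$$
*as is automatic when $L$ is convex. Then $LB$ is an ℓ-subgroup.*

*Proof.* The set $LB$ is a subgroup, so we only need closure under meets. Since $xa\wedge yb=y(y^{-1}x\wedge ba^{-1})a$, it suffices to show that $x\wedge b\in LB$ for $x\in L$ and $b\in B$. Put $z=x\wedge e$ and $c=b\wedge e$. By (2.1), $x\wedge b$ is the product of
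$$(x\vee e)\wedge(b\vee e)\in L\qquad\text{and}\qquad z\wedge c=z(z^{-1}\wedge c^{-1})c\in LB.\qquad\blacksquare$$

The second lemma and its application to polars are classical. We include the proofs.

**Lemma 2.** *Let $P\subseteq A_+$ be nonempty, and suppose that every product of two elements of $P$ has an upper bound in $P$. Then*
$$C(P)=\{x\in A: |x|\le u\text{ for some }u\in P\}$$
*is a convex ℓ-subgroup.*

*Proof.* Let $|x|\le u$ and $|y|\le v$ with $u,v\in P$. Choose $w,z\in P$ with $uv\le w$ and $w^2\le z$. Then $x$ and $y$ lie in the interval $[w^{-1},w]$. So $xy$, $x^{-1}$, $x\wedge y$, $x\vee y$ and every element between $x$ and $y$ lie in $[z^{-1},z]$. ∎

The *polar* of a subset $S\subseteq A$ is
$$S^\perp=\{x\in A:|x|\wedge|s|=e\text{ for all }s\in S\}.$$
Its positive elements are closed under products: if $a\wedge u=a\wedge v=e$, then
$$e\le a\wedge uv\le a^2\wedge av\wedge ua\wedge uv=(a\wedge u)(a\wedge v)=e.$$
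So $S^\perp$ is a convex ℓ-subgroup by Lemma 2. Since conjugations are automorphisms, any element that normalizes $S$ also normalizes $S^\perp$.

## 3. Algebraic coherence

A finitely complete category is *algebraically coherent* if its change-of-base functors between categories of points preserve jointly extremally epimorphic pairs [6]. (They always preserve finite limits.) In our setting, a pair of morphisms of points is jointly extremally epimorphic exactly when the two images generate the codomain.

Consider the law
$$xy\le y^2x^2\qquad(x,y\ge e), \tag{N}$$
which holds trivially in ℓAb. It implies
$$(k\vee h)^2\le k^3\vee h^3\qquad(k,h\ge e). \tag{3.1}$$
Indeed, by (N) and (2.1),
$$(k^3\vee h^3)^{-1}kh=k^{-2}h\wedge h^{-3}kh\le k^{-2}h\wedge h^{-1}k^2\le e.$$
So $kh\le k^3\vee h^3$. The same bound holds for $hk$ by symmetry, and clearly for $k^2$ and $h^2$.

**Proposition 3.** *Let $p\colon A\to B$ be a point, where $A$ satisfies* (N). *If $A$ is generated by two subpoints $U,V$ with kernels $K,H$, then $\ker p$ is generated by $K\cup H$.*

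*Proof.* Let $L\le\ker p$ be the ℓ-subgroup generated by $K\cup H$. Since $B$ normalizes $K$ and $H$, it normalizes $L$.

The set $P=\{k\vee h:k\in K_+,\ h\in H_+\}$ is closed under joins. As $uv\le(u\vee v)^2$, inequality (3.1) shows that Lemma 2 applies to $P$. The ℓ-subgroup $C(P)$ contains $K$ and $H$, hence $L$.

Now let $x\in L_+$ and $b\in B_+$. Choose $k\in K_+$ and $h\in H_+$ with $x\le k\vee h$. The element $k\wedge b$ belongs to $U$, and $p(k\wedge b)=e\wedge b=e$, so $k\wedge b\in K$. Likewise $h\wedge b\in H$. Therefore
$$x\wedge b=x\wedge\big((k\wedge b)\vee(h\wedge b)\big)\in L.$$
By Lemma 1, $LB$ is an ℓ-subgroup. It contains $U=KB$ and $V=HB$, so $LB=A$. Hence $\ker p=L$. ∎

**Corollary 4.** *Every variety of ℓ-groups satisfying* (N) *is algebraically coherent. In particular, Theorem A(1) holds.*

*Proof.* This is the usual reduction to kernels (cf. [6]). Let $g_i\colon A_i\to A$, for $i=1,2$, be morphisms in $\mathrm{Pt}_B$ whose images generate $A$. Let $X_i$ and $X$ be the kernels of the points $A_i$ and $A$. The subpoint $g_i(A_i)=g_i(X_i)B$ has kernel $g_i(X_i)$, so $g_1(X_1)$ and $g_2(X_2)$ generate $X$ by Proposition 3.

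For any $f\colon B'\to B$, the image of $f^*g_i$ contains the section $B'$ and $\{e\}\times g_i(X_i)$. The ℓ-subgroup generated by the two images thus contains both the section and the kernel $\{e\}\times X$ of $f^*A$. So it equals $f^*A$. ∎

## 4. Centralizers and right adjoints

Both assertions of Theorem A(2) follow from one statement. Its proof uses the familiar embedding $D\to D/I\times D/J$ for ideals with trivial intersection.

**Proposition 5.** *Let $p\colon E\to B$ and $r\colon Y\to B$ be points with kernels $K$ and $M$. Suppose that $E$ is an ℓ-subgroup of $A$ and that $f\colon Y\to A$ is a morphism fixing $B$ pointwise. A morphism $\varphi\colon E\times_BY\to A$ with*
$$\varphi(a,p(a))=a,\qquad \varphi(r(y),y)=f(y) \tag{4.1}$$
*exists if and only if $f(M)\subseteq K^\perp$. It is then unique.*

*Proof.* For $(a,y)\in E\times_BY$, put $b=p(a)=r(y)$. Since $(a,y)=(a,b)(b,b)^{-1}(b,y)$, the only candidate is
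$$\varphi(a,y)=ab^{-1}f(y), \tag{4.2}$$
and this map satisfies (4.1).

Suppose $\varphi$ is a morphism, and let $k\in K$ and $m\in M$. Applying $\varphi$ to $(|k|,e)\wedge(e,|m|)=(e,e)$ gives $|k|\wedge|f(m)|=e$.

Conversely, suppose that $f(M)\subseteq I:=K^\perp$. As $I$ is convex and normalized by $E$, Lemma 1 shows that $D=IE$ is an ℓ-subgroup. Both $I$ and $J=D\cap I^\perp$ are ideals of $D$, and $I\cap J=\{e\}$. We have
$$b^{-1}f(y)=f(b^{-1}y)\in I,\qquad ab^{-1}\in K\subseteq J.$$
So $f$ and $\varphi$ take values in $D$, and
$$\varphi(a,y)\equiv a\pmod I,\qquad \varphi(a,y)\equiv f(y)\pmod J.$$
The composite of $\varphi$ with the embedding $D\to D/I\times D/J$ is therefore a morphism. Hence so is $\varphi$. ∎

*Proof of Theorem A(2).*

**Centralizers.** Two subpoints $U,V$ of a point $p\colon A\to B$ *commute* if there is a morphism of points $\varphi\colon U\times_BV\to A$, called a cooperator, with $\varphi(u,p(u))=u$ and $\varphi(p(v),v)=v$. The *centralizer* of $U$ is the largest subpoint commuting with $U$.

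Let $K$ and $X$ be the kernels of $U$ and $A$. Apply Proposition 5 with $E=U$, $Y=V$ and $f$ the inclusion. The map (4.2) respects sections and projections, so $V$ commutes with $U$ exactly when its kernel lies in $X\cap K^\perp$. This ℓ-subgroup is convex and normalized by $B$. By Lemma 1, $(X\cap K^\perp)B$ is a subpoint, and it is therefore the centralizer of $U$. This recovers the description in [5].

**Right adjoints.** A category is *fibre-wise algebraically cartesian closed* if $p^*\colon \mathrm{Pt}_B\to\mathrm{Pt}_E$ has a right adjoint for every split epimorphism $p\colon E\to B$ [4]. Fix a section $B\le E$ and put $K=\ker p$. For a point $q\colon A\to E$ with kernel $X$, define
$$R(A)=(X\cap K^\perp)B.$$
As above, this is an ℓ-subgroup, and $q$ makes it a point over $B$.

Let $r\colon Y\to B$ be a point with kernel $M$. Since $Y=MB$, the morphisms of points $Y\to R(A)$ are exactly the morphisms $f\colon Y\to A$ that fix $B$ and satisfy $qf=r$ and $f(M)\subseteq K^\perp$.

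By Proposition 5, each morphism of points $\varphi\colon p^*Y\to A$ gives such an $f$, namely $f(y)=\varphi(r(y),y)$. Conversely, each such $f$ determines a unique $\varphi$ satisfying (4.1). This $\varphi$ is a morphism of points over $E$, because $q\varphi(a,y)=ab^{-1}r(y)=a$. We obtain a bijection
$$\mathrm{Pt}_E(p^*Y,A)\cong\mathrm{Pt}_B(Y,R(A)),$$
which is natural in $Y$ because it is given by restriction along $y\mapsto(r(y),y)$. Thus $R$ is right adjoint to $p^*$. ∎

## 5. The remaining assertions

*Proof of Theorem A(3).* Consider split extensions with a fixed kernel, and morphisms of split extensions that are the identity on this kernel. A split extension is *faithful* if every split extension has at most one morphism into it. The category is *action accessible* if every split extension has a morphism into a faithful one.

Following [5], let $T=\mathbb Z\times\mathbb Z$ be ordered lexicographically, with the second coordinate dominant. It is a split extension in ℓAb, with kernel $\mathbb Z\times 0$ and section $0\times\mathbb Z$. The map $\delta(m,n)=(m,2n)$ defines an endomorphism of it.

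Suppose $g$ is a morphism from $T$ into a faithful split extension, in ℓAb or in ℓGrp. Then $g\delta=g$, so $g(0,1)^2=g(0,1)$ and $g(0,1)=e$. Now
$$(0,0)\le(1,0)\le(0,1)$$
forces $g(1,0)=e$. This is impossible, since $g$ is the identity on the kernel. ∎

The arguments for part (4) are standard or essentially those of [5]. We include them for completeness.

*Proof of Theorem A(4).*

**Arithmeticity.** We must show that congruences permute and form a distributive lattice. They permute because $xy^{-1}z$ is a Mal'tsev term, so their joins are composites. Let $\rho,\sigma,\tau$ be congruences with $x\,\rho\,z$ and $x\,\sigma\,y\,\tau\,z$. The median $m=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$ satisfies $x\,(\rho\cap\sigma)\,m\,(\rho\cap\tau)\,z$. This proves distributivity.

**Strong protomodularity.** For a semi-abelian category, this condition reads as follows [2]. If a morphism of points $g\colon A'\to A$ over $B$ restricts to a normal monomorphism $X'\to X$ of kernels, then $g(X')$ is a normal subobject of $A$.

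Here $g(X')$ is normalized by $X$ by hypothesis, and by $B$ because $g$ fixes $B$. So it is normalized by $A=XB$. It is convex in $X$, which is convex in $A$. Hence it is an ideal of $A$.

**Commutators.** The Higgins commutator $[H,K]$ of ideals $H,K$ of $A$ is the image in $A$ of the kernel of the canonical morphism $H+K\to H\times K$. The composite $H+K\to A\to A/K$ factors through $H+K\to H$, so $[H,K]\subseteq K$. Likewise $[H,K]\subseteq H$.

Conversely, let $x\in(H\cap K)_+$, and let $\iota_H,\iota_K$ be the coproduct injections. Then $\iota_H(x)\wedge\iota_K(x)$ maps to $(e,e)$ in $H\times K$ and to $x$ in $A$. Since positive elements generate $H\cap K$, we get $[H,K]=H\cap K$. In particular $[H,K]$ is an ideal, so it equals its normal closure, the Huq commutator. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem B

Holland [9] proved that every variety of ℓ-groups other than ℓGrp satisfies (N), which is Wolfenstein's law for normal-valued ℓ-groups [10]. By Corollary 4, all these varieties are algebraically coherent.

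It remains to treat ℓGrp. Taking the kernel is change of base along $\{e\}\to B$, so it suffices to find a point for which the conclusion of Proposition 3 fails.

Let $G$ be the ℓ-group of increasing bijections of $(0,\infty)$, under composition and the pointwise order. Let $G_4$ consist of the piecewise affine elements with finitely many pieces on each compact interval and with all slopes integer powers of $4$. This set is closed under composition, inversion, maxima and minima, so it is an ℓ-subgroup.

Put $\beta(t)=3t$. Let $k$ be affine on $[5,7]$ and on $[7,15]$, with
$$k(5)=5,\qquad k(7)=13,\qquad k(15)=15,$$
and extend it to $(0,\infty)$ by $k(3t)=3k(t)$. Its slopes are $4$ and $1/4$. Put $h(t)=2k(t/2)$. Then $k$ and $h$ are positive elements of $G_4$ that commute with $\beta$. Each has a fixed point in every interval $[t,3t]$, so
$$k^m\le\beta,\qquad h^m\le\beta\qquad(m\in\mathbb Z). \tag{6.1}$$
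On the other hand, $h(k(7))=h(13)=22>21=\beta(7)$. Hence $hk\wedge\beta$ has slope $3$ near $7$, and
$$hk\wedge\beta\notin G_4. \tag{6.2}$$

In $G\times G$, consider the cyclic groups
$$B=\langle(\beta,\beta)\rangle,\qquad K=\langle(k,e)\rangle,\qquad H=\langle(h,e)\rangle.$$
They are chains, hence ℓ-subgroups, and the elements of $B$ commute with those of $K$ and $H$. For $m,n\ge0$, the meet $(k^m,e)\wedge(\beta^n,\beta^n)$ equals $(e,e)$ if $n=0$, and equals $(k^m,e)$ if $n>0$ by (6.1). The same holds for $h$. By Lemma 1, $U=KB$ and $V=HB$ are ℓ-subgroups.

Let $A\le G\times\langle\beta\rangle$ be generated by $U$ and $V$. The map $(g,g')\mapsto(g',g')$ makes $A$ a point over $B$, and $U,V$ are subpoints with kernels $K,H$. The ℓ-subgroup generated by $K\cup H$ lies in $G_4\times\{e\}$. But the kernel of $A$ contains
$$(hk,e)\wedge(\beta,\beta)=(hk\wedge\beta,\ e),$$
which is not in $G_4\times\{e\}$ by (6.2). Thus $K$ and $H$ do not generate the kernel, and ℓGrp is not algebraically coherent. ∎
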